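\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Approximating the entire spectrum of an orbifold on an arbitrary manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed connected oriented orbifold of dimension $n\geq3$, we determine which sequences can be approximated by the Hodge spectra of its smooth metrics, with a relative error that is uniformly small over all nonzero eigenvalues in all degrees. Apart from the symmetries imposed by the Hodge star, the only condition is Weyl's law. In particular, the answer is the same for every manifold and every orbifold. It follows that, given a closed oriented Riemannian orbifold $O$, a closed connected oriented manifold $M$ of the same dimension and $\ve>0$, there is a smooth metric on $M$ each of whose nonzero eigenvalues is within a factor $1\pm\ve$ of the corresponding eigenvalue of $O$. The roles of $M$ and $O$ can be exchanged. The proof combines collapsing connected sums with a construction of metrics on spheres for which Weyl's law sets in late and gradually.
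\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A long line of work has shown that finitely many eigenvalues say little about a closed manifold of dimension at least three. Colin de Verdi\`ere \cite{CdV86,CdV87} prescribed any finite part of the spectrum on functions, and Lohkamp \cite{Lohkamp} did so while also fixing the volume. For differential forms, Guerini \cite{Guerini} prescribed finitely many simple eigenvalues, and Jammes \cite{Jammes} allowed multiplicities in a range of degrees. Mukherjee \cite{Mukherjee} has recently approximated finite lists by the eigenvalues of manifolds of constant negative curvature. Farsi, Proctor and Seaton \cite{FPS} carried results of this kind to orbifolds. Building on the collapsing of connected sums in \cite{Takahashi,AT}, they found manifolds whose first $N$ eigenvalues are close to those of a singular orbifold, and conversely.

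The motivation for \cite{FPS} was the question of whether the spectrum, on functions or on forms, can tell an orbifold with singular points from a manifold. In several cases it can. Strata of odd codimension are detected by the spectrum on functions \cite{DGGW,RS}, and singular sets of codimension at most three are detected by the spectra on functions and $1$-forms together \cite{GGK1}. Individual spectra on forms may fail to detect singularities \cite{GR,GGK2}. The positive results just quoted come from the heat trace, and so depend on infinitely many eigenvalues. The prescription theorems above give no control beyond a fixed index and have no bearing on them.

In this paper we control all of the eigenvalues at once. Let $\mu_{p,1}\leq\mu_{p,2}\leq\cdots$ be the eigenvalues of the Laplacian on coexact $p$-forms. Those with $p\leq(n-1)/2$ determine the nonzero spectrum in every degree. Suppose that we are given sequences $(a_{p,k})_{k\geq1}$ that obey Weyl's law for some volume $V$, with even multiplicities in degree $(n-1)/2$ if $n\equiv1\pmod4$. Our main result, Theorem~\ref{thrm:main}, states that for every $\ve>0$, every closed connected oriented orbifold of dimension $n\geq3$ has a smooth metric of volume $V$ with
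\begin{equation}
\label{eq:intro}
\Big|\frac{\mu_{p,k}}{a_{p,k}}-1\Big|<\ve\qquad\text{for all $p\leq\tfrac{n-1}2$ and all $k\geq1$.}
\end{equation}
The hypotheses on the sequences are also necessary. This solves the inverse eigenvalue problem for the Hodge Laplacian up to an arbitrarily small relative error. To our knowledge the result is new even for functions on the three-sphere.

Taking the $a_{p,k}$ to be the eigenvalues of an orbifold, we find that its entire nonzero Hodge spectrum is approximated on any given manifold of the same dimension (Corollary~\ref{cor:orbifold}). Thus no measurement of finite relative precision can detect singular points, even if it is made on every nonzero eigenvalue in every degree. We do not decide whether a connected manifold can be exactly isospectral on functions to a singular orbifold. For the full Hodge spectrum of a general orbifold, \cite{GGK1} shows that $\ve$ cannot be taken to be zero.

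Estimate \eqref{eq:intro} does not follow by combining a finite prescription theorem with Weyl's law. A metric with $N$ prescribed eigenvalues is usually very degenerate, and Weyl's law for it takes effect only at an index far larger than $N$. The difficulty lies in the range between the two. It is fairly easy to add an eigenvalue to a spectrum, and much harder to remove one. We therefore start from a sphere that has too few eigenvalues at every scale, and then supply the missing ones. For this to work, the sphere must make up its deficit slowly, since eigenvalues inserted at one scale are still counted at the next. We build it in dimension three from cubes of many different sizes, joined by a large number of thin wires. The wires raise the eigenvalues on functions, but they also create small eigenvalues on $1$-forms. We remove these by linking the wires with one another at random. Higher dimensions are reached by suspension.

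Several ingredients have earlier sources. The description of eigenvalues through primitives is due to Cheeger and Dodziuk \cite{Dodziuk}, and the shrinking of the complement of a domain is from \cite{CdV86}. Metrics of fixed volume with a large spectral gap appear in \cite{CD,GP}, and simultaneous gaps on functions and $1$-forms of three-manifolds are studied in \cite{AAGLZ,Zung}. The effect of many thin handles on the spectrum is a theme of \cite{BK}. The relation between helicity and linking goes back to Moffatt \cite{Moffatt}. Our way of adding eigenvalues is a variant of the generalized dumbbells of \cite{Guerini}.

The paper is organized as follows. Section~\ref{sec:linking} expresses the eigenvalues as singular values of a bilinear form and collects the estimates used to count them. Section~\ref{sec:gradual} constructs the spheres just described. In Section~\ref{sec:sums} we show that a collapsing connected sum can add finitely many given eigenvalues, and change the topology, while moving all other eigenvalues by a uniformly small factor. The main theorem and its consequences for orbifolds are in Section~\ref{sec:main}.

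\section{The linking form}
\label{sec:linking}

In this section we set up a description of the spectrum that involves no derivatives of the metric. Closed orbifolds are connected and oriented throughout, and manifolds are included among orbifolds. For Hodge theory on orbifolds, with or without boundary, see \cite{FPS}.

\subsection{Eigenvalues as singular values}

Let $O$ be a closed orbifold of dimension $n\geq3$, and let $\E^q$ be the $L^2$-closure of its exact $q$-forms. For $0\leq p\leq n-1$, the \emph{linking form} on $\E^{p+1}\times\E^{n-p}$ is
\[
L(B,C)=\int_O A\wedge C,\qquad dA=B.
\]
It is compact, and it depends neither on the primitive $A$ nor on a metric. Given a metric $g$, let $R_gB$ be the primitive of $B$ of least norm. The Hodge star maps the orthogonal complement of the closed $p$-forms isometrically onto $\E^{n-p}$. Hence $L$ and $R_g$ have the same singular values, and for smooth $g$ these are the numbers $\mu_{p,k}^{-1/2}$. For smooth $g$ we extend $R_g$ by zero on $(\E^{p+1})^\perp$, which makes it a classical pseudodifferential operator of order $-1$.

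By Stokes' theorem $L(B,C)=\pm L(C,B)$, so $\mu_{p,k}=\mu_{n-1-p,k}$. If $n=2p+1$, then $L$ is symmetric for odd $p$ and skew for even $p$. In the second case every $\mu_{p,k}$ has even multiplicity.

A \emph{rough metric} on a closed manifold is a measurable metric that is uniformly equivalent to a smooth one and is smooth outside a closed set of measure zero. For such a metric we define $\mu_{p,k}^{-1/2}$ to be the singular values of $L$.

\subsection{Counting singular values}

For a compact operator or bilinear form $T$ with singular values $s_1(T)\geq s_2(T)\geq\cdots$, put
\[
N(\lambda;T)=\#\{k\mid s_k(T)\geq1/\lambda\},\qquad \|T\|_*=\sup_k k^{1/n}s_k(T).
\]
Then $\|\cdot\|_*$ is a quasi-norm, and $N(\lambda;T)\leq(\|T\|_*\lambda)^n$. We write $N_p(\lambda;g)=N(\lambda;R_g)$, which is the number of $k$ with $\mu_{p,k}\leq\lambda^2$. By the min-max principle,
\begin{equation}
\label{eq:primitive}
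N_p(\lambda;g)\leq N(\lambda;R)\qquad\text{for every bounded linear $R$ with $dRB=B$.}
\end{equation}
Ky Fan's inequality gives, for $\delta>0$,
\begin{equation}
\label{eq:KyFan}
N(\lambda;T+T')\leq N\big((1+\delta)\lambda;T\big)+N\big((1+\delta^{-1})\lambda;T'\big).
\end{equation}

Let $\omega_n$ be the volume of the unit ball and set $w_p=\binom{n-1}{p}\omega_n(2\pi)^{-n}$. Weyl's law reads
\[
N_p(\lambda;g)\sim w_p\Vol(g)\lambda^n.
\]
On orbifolds it follows from the heat asymptotics in \cite{GGK1}. We also use the theorem of Birman and Solomyak \cite{BS}: a classical pseudodifferential operator $P$ of order $-1$ on a closed manifold, with principal symbol $\sigma$, satisfies
\[
\lim_{\lambda\to\infty}\lambda^{-n}N(\lambda;P)=(2\pi)^{-n}\int N\big(1;\sigma(x,\xi)\big)\,dx\,d\xi .
\]
In particular, for a smooth metric $g$ and a smooth function $\chi\geq0$,
\begin{equation}
\label{eq:BS}
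\lim_{\lambda\to\infty}\lambda^{-n}N(\lambda;\chi R_g)=\lim_{\lambda\to\infty}\lambda^{-n}N(\lambda;R_g\chi)=w_p\int\chi^n\,dv_g.
\end{equation}
If $D$ is a ball shrinking to a point, it follows that
\begin{equation}
\label{eq:smallball}
\|\one_DR_g\|_*\to0\qquad\text{and}\qquad\|R_g\one_D\|_*\to0.
\end{equation}
Indeed, the operator norms tend to zero by compactness, and the singular values are bounded by those of $\chi R_g$ and $R_g\chi$ for any fixed $\chi$ equal to one near the point.

\begin{definition}
Positive sequences $(\mu^i_k)_k$ \emph{converge uniformly} to $(\mu_k)_k$ if $\sup_k|\mu^i_k/\mu_k-1|\to0$ as $i\to\infty$.
\end{definition}

Suppose that the counting function of $(\mu_k)$ is asymptotic to $W\lambda^n$. To prove uniform convergence it is enough to prove convergence for each $k$, together with the following tail estimate: for each $\delta>0$ there is a $\lambda_0$ such that, for all large $i$, the counting function of $(\mu^i_k)$ is within $\delta\lambda^n$ of $W\lambda^n$ for $\lambda\geq\lambda_0$.

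\subsection{Localization and smoothing}

Let $\Omega$ be an open manifold with a smooth metric of finite volume. Let $N_p(\lambda;\Omega)$ be the counting function of $L$ on the differentials of forms with compact support in $\Omega$. If $\Omega$ is isometric to an open subset of $(O,g)$, then $N_p(\lambda;g)\geq N_p(\lambda;\Omega)$. The function $N_p(\lambda;\Omega)$ is additive over disjoint unions.

\begin{lemma}
\label{lem:interior}
We have $\liminf_{\lambda\to\infty}\lambda^{-n}N_p(\lambda;\Omega)\geq w_p\Vol(\Omega)$.
\end{lemma}

\begin{proof}
Let $0\leq\chi\leq1$ be smooth with compact support in $\Omega$, and embed a neighborhood of its support isometrically in a closed Riemannian manifold $(Y,h)$. For an exact form $B$ on $Y$, put
\[
XB=d(\chi R_hB)=\chi B+d\chi\wedge R_hB.
\]
The last term is compact in $B$, so for any $\delta>0$ we have $\|XB\|\leq(1+\delta)\|B\|$ on a subspace of finite codimension. The form $L(XB,XC)$ is given by a pseudodifferential operator whose principal symbol is $\chi^2$ times that of $L$. Its counting function is therefore asymptotic to $w_p\lambda^n\int\chi^{2n}$. Now let $\delta\to0$ and let $\chi$ increase to $1$.
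\end{proof}

\begin{lemma}
\label{lem:smoothing}
Weyl's law holds for a rough metric $g$. Moreover, there are smooth metrics $g_i$ with $\Vol(g_i)\to\Vol(g)$ whose eigenvalues converge uniformly to those of $g$ in every degree.
\end{lemma}

\begin{proof}
Fix a smooth metric $g_0$. Let $\chi_i$ be cutoff functions, equal to one near the closed null set off which $g$ is smooth, whose supports $S_i$ decrease to that set. Put $g_i=(1-\chi_i)g+\chi_ig_0$. These metrics are smooth and equivalent to $g$ with a constant independent of $i$, and they converge to $g$ almost everywhere.

Write the norm of a metric as $\|G^{1/2}B\|_{g_0}$, where $G$ is a multiplication operator. Then $L$ is represented by $\Pi G^{-1/2}\mathsf LG^{-1/2}\Pi$, where $\mathsf L$ is a fixed compact operator and, in each of the two degrees, $\Pi$ is the orthogonal projection onto $G^{1/2}\E$. If $P$ is the projection onto $\E$, then $\Pi=G^{1/2}P(PGP)^{-1}PG^{1/2}$. So the self-adjoint operators $G^{\pm1/2}$ and $\Pi$ converge strongly, the product converges in norm, and each eigenvalue converges.

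For the tails, fix $j$ and let $g'$ be either $g$ or $g_i$ with $i\geq j$. Apply \eqref{eq:primitive} to $g'$ with $R=R_{g_j}$. If $G$ now describes $g'$ relative to $g_j$, then $R$ has, for the norms of $g'$, the singular values of
\[
G^{1/2}RG^{-1/2}=R+(G^{1/2}-1)RG^{-1/2}+R(G^{-1/2}-1).
\]
Here $G=1$ outside $S_j$. The last two terms are thus products of uniformly bounded operators with $\chi R$ or $R\chi$, where $\chi$ is any cutoff equal to one on $S_j$. Given $\delta>0$, take $j$ large. By \eqref{eq:KyFan} and \eqref{eq:BS}, we obtain $N_p(\lambda;g')\leq(w_p\Vol(g)+\delta)\lambda^n$ for $\lambda$ beyond a threshold that does not depend on $g'$. Lemma~\ref{lem:interior}, applied to the complement of $S_j$, gives the matching lower bound.
\end{proof}

\section{Spheres on which Weyl's law sets in gradually}
\label{sec:gradual}

We now construct the metrics to which eigenvalues will be added. For a metric $g$ on the $n$-sphere, let
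\[
\nu_p(\lambda)=\frac{N_p(\lambda;g)}{w_p\Vol(g)\lambda^n}
\]
be the ratio of the number of eigenvalues to the number that Weyl's law predicts.

\begin{definition}
\label{def:gradual}
The metric $g$ is \emph{$\ve$-gradual} if for $0\leq p\leq n-1$:
\begin{enumerate}
\item $\nu_p(\lambda)=0$ whenever $\Vol(g)\lambda^n\leq1/\ve$;
\item $\nu_p(\lambda)\leq1+\ve$ for all $\lambda$;
\item $|\nu_p(\lambda)-\nu_p(\lambda')|\leq\ve$ whenever $\ve\lambda\leq\lambda'\leq\lambda$.
\end{enumerate}
\end{definition}

These conditions are invariant under scaling. If the volume and all the eigenvalues are changed by factors sufficiently close to one, an $\ve$-gradual metric becomes $C\ve$-gradual, with $C$ depending only on $n$.

\begin{theorem}
\label{thrm:gradual}
For every $n\geq3$ and $\ve>0$, the $n$-sphere has a smooth $\ve$-gradual metric.
\end{theorem}

By Lemma~\ref{lem:smoothing}, it suffices to find a rough one. We treat $n=3$ in Sections~\ref{subsec:handlebody}--\ref{subsec:functions}. There $C$ denotes an absolute constant, and $\ve$ is assumed smaller than any absolute constant that occurs. By duality only $p=0$ and $p=1$ need be considered.

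\subsection{A handlebody in the three-sphere}
\label{subsec:handlebody}

Let $Q=[0,1]^3$. Let $n_0(\lambda)$ count the Neumann eigenvalues of $Q$ that are at most $\lambda^2$, including zero. Let $n_1(\lambda)$ be the counting function of the operator that sends a closed $2$-form on $\R^3$ supported in $Q$ to its least primitive supported in $Q$. Both are computed by Fourier series. We have $n_p(\lambda)\sim w_p\lambda^3$ and $n_1(\lambda)\leq C\lambda^3$, and $n_1(\lambda)=0$ for $\lambda<2$.

Put $\theta=\ve^3$. Using Lemma~\ref{lem:interior}, choose $K\geq\ve^{-4}$ such that, for $p=0,1$ and $\lambda\geq K$,
\begin{equation}
\label{eq:K}
n_p(\lambda)\leq(1+\ve)w_p\lambda^3,\qquad N_p(\lambda;\operatorname{int}Q)\geq(1-\ve)w_p\lambda^3.
\end{equation}
Choose an integer $J\geq K^3/\ve$ and powers of two $\ell_1,\dots,\ell_J$ with $\ell_1<1/K$ and $\ell_{j+1}\leq\ve K^{-2}\ell_j$. For each $j$, take $\ell_j^{-3}$ Euclidean cubes of side $\ell_j$. We index all of these cubes by $v$ and write $r_v$ for the side of the cube $Q_v$. Their total volume is $J$. Put $\kappa=\sum_vr_v$.

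Let $m$ be a large integer. We join each pair of distinct cubes $Q_v,Q_{v'}$ by $mr_vr_{v'}/\ell_J^2$ \emph{wires}. A wire is a copy of $Q$ with the metric $\rho^2dx^2$, where $\rho=\theta\ell_J^2/(m\kappa)$. If $d_v$ is the number of wires at $Q_v$, then
\begin{equation}
\label{eq:conductance}
\rho\cdot\#\{\text{wires from $Q_v$ to $Q_{v'}$}\}=\theta r_vr_{v'}/\kappa,\qquad \rho\, d_v\leq\theta r_v.
\end{equation}
In the interior of one face of $Q_v$, choose $d_v$ disjoint equal squares, called \emph{ports}, each occupying a fraction at least $1/(Cd_v)$ of the face. The faces $x_3=0$ and $x_3=1$ of each wire are identified affinely with ports on its two cubes, compatibly with orientations. The metric is discontinuous across the ports.

The resulting handlebody $U$ can be embedded in $S^3$, smoothly on each cube and wire and with the wires transverse to the faces. On $S^3\smallsetminus U$ we use $\eta^2$ times the round metric. This defines a rough metric $g_\eta$ on $S^3$.

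The number $m$ is chosen after all the preceding constants, then the embedding is chosen, and $\eta$ is chosen last. The symbols $O(\cdot)$ and $o(1)$ refer to $m\to\infty$. The number $E$ of wires is of order $m$, and $\rho$ is of order $1/m$. So $\Vol(g_\eta)$ is as close to $J$ as we wish. We will prove, for $p=0,1$, that
\begin{equation}
\label{eq:upper}
\begin{split}
N_p(\lambda;g_\eta)&\leq\s_p(\lambda)+C\ve J\lambda^3\quad\text{for all }\lambda,\\
N_p(\lambda;g_\eta)&=0\quad\text{for }\lambda\ell_1<1/K,
\end{split}
\end{equation}
where
\[
\s_p(\lambda)=\sum_{v:\ \lambda r_v\geq1/K}n_p\big((1+C\ve)\lambda r_v\big).
\]

Let us see that this gives the case $n=3$. Put $j(\lambda)=\#\{j\mid\lambda\ell_j\geq K\}$. By \eqref{eq:K}, the cubes of one size $\ell_j\geq K/\lambda$ contribute at most $(1+C\ve)w_p\lambda^3$ to $\s_p(\lambda)$. At most one size satisfies $1/K\leq\lambda\ell_j<K$, and it contributes at most $CK^3\lambda^3\leq C\ve J\lambda^3$. In the other direction, forms supported in the interiors of the cubes show that $N_p(\lambda;g_\eta)\geq(1-\ve)w_pj(\lambda)\lambda^3$. Hence
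\[
|\nu_p(\lambda)-j(\lambda)/J|\leq C\ve.
\]
The function $j$ changes by at most one on any interval $[\ve\lambda,\lambda]$. Also, $\Vol(g_\eta)\lambda^3\leq1/\ve$ implies $\lambda\leq1$, and so $\lambda\ell_1<1/K$. Thus $g_\eta$ is $C\ve$-gradual.

\subsection{Linking the wires at random}
\label{subsec:random}

Let $\mathcal F$ be the space of closed $L^2$ two-forms on $S^3$ that vanish outside $U$. As a Hilbert space it does not depend on the embedding of $U$, but the form $L$ on it does. On a cube of side $r$, the squared norm of a $1$-form is $r$ times its squared norm in unit coordinates, and that of a $2$-form is $1/r$ times its squared norm in unit coordinates.

A form $B\in\mathcal F$ has the same flux $z_e$ through every cross-section of the wire $e$. The total flux into each cube is zero, and
\begin{equation}
\label{eq:flux}
|z|^2=\sum_ez_e^2\leq\rho\|B\|^2.
\end{equation}
Define $\beta(z)\in\mathcal F$ to be $z_e\,dx_1\wedge dx_2$ on the wire $e$. On a cube, let it be $\star du$, where $u$ is harmonic with the matching Neumann data. By the trace inequality on $Q$ and \eqref{eq:conductance},
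\[
\|\beta(z)\|^2_{Q_v}\leq\frac{Cd_v}{r_v}\sum_{e\text{ at }v}z_e^2\leq\frac{C\theta}{\rho}\sum_{e\text{ at }v}z_e^2.
\]
Summing over the cubes gives
\begin{equation}
\label{eq:beta}
\sum_v\|\beta(z)\|_{Q_v}^2\leq C\theta\|B\|^2.
\end{equation}

\begin{lemma}
\label{lem:random}
The embedding of $U$ can be chosen so that the symmetric form $H(z,z')=L(\beta(z),\beta(z'))$ satisfies $|H(z,z')|\leq C\sqrt E\,|z|\,|z'|$.
\end{lemma}

\begin{proof}
Start with any embedding, and write $H(z,z')=\sum H_{ef}z_ez'_f$ for some real symmetric $E\times E$ matrix. We use two moves.

For $e\neq f$, replace the wire $e$ by its band sum with a small loop that encircles the wire $f$ once. This takes place in a ball that meets $U$ only in a segment of $e$ and a segment of $f$. It changes $\beta(z)$ by $z_e\,d\alpha$, where $\alpha$ is supported in the ball. We have $\int\alpha\wedge\beta(z')=\pm z'_f+cz'_e$ for some real $c$, the first coefficient being the linking number of the loop with $f$. So $H$ changes by $\pm(z_ez'_f+z_fz'_e)$ plus a multiple of $z_ez'_e$, and the sign is at our disposal. The second move gives the wire $e$ a full twist about its axis. This changes the linking number of any two parallel strands of $e$ by $\pm1$, and so changes $H$ by $\pm z_ez'_e$; see \cite{Moffatt,BF}.

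For each unordered pair $e\neq f$, independently, choose one of the integers nearest to $-H_{ef}$ from above and from below at random, so that its sum with $H_{ef}$ has mean zero. These sums lie in $(-1,1)$. A symmetric $E\times E$ matrix with zero diagonal and independent, centered entries bounded by one has norm at most $C\sqrt E$ with positive probability \cite[Section~4.4]{Vershynin}. Realize such a choice by moves of the first kind. Then use twists to bring the diagonal entries into $[-1,1]$.
\end{proof}

Fix such an embedding. As a form on $\mathcal F$, $H$ has rank at most $E$, and by \eqref{eq:flux} its norm is at most $C\rho\sqrt E$. Hence
\begin{equation}
\label{eq:H}
\|H\|_*\leq C\rho E^{5/6}=o(1).
\end{equation}

\subsection{The estimate on one-forms}
\label{subsec:oneforms}

We first find a primitive of $B-\beta(z)$ supported in $U$, for $B\in\mathcal F$.

On the wire $e$, the form $B-\beta(z)$ has zero flux and zero trace on the four lateral faces, and its norm is at most that of $B$. Reflecting in the two end faces gives a closed form on $[0,1]^2\times\R/2\Z$ that is exact relative to the boundary. Take its least primitive with zero boundary trace. In unit coordinates this is a fixed operator, and Fourier series show that its quasi-norm $\|\cdot\|_*$ is finite. Regard the primitive as a form on $[0,1]^2\times[-1,2]$. Multiply it by a fixed cutoff function of $x_3$ that equals one on $[0,1]$ and vanishes near $-1$ and $2$. Finally, identify the two outer thirds with the small cubes lying directly beneath the two ports of $e$. These small cubes are disjoint, and their sides are of order $m^{-1/2}$.

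Summing over the wires gives a $1$-form $A^0_B$ supported in $U$ with $dA_B^0=B-\beta(z)$ on every wire. The scaling rules above show that
\begin{equation}
\label{eq:A0}
\begin{split}
\sum_v\|dA_B^0\|^2_{Q_v}&=O(\rho m^{1/2})\|B\|^2=o(1)\|B\|^2,\\
\|B\mapsto A_B^0\|_*&=O\big(E^{1/3}(\rho m^{-1/2})^{1/2}\big)=o(1).
\end{split}
\end{equation}

The form $B-\beta(z)-dA_B^0$ vanishes on the wires, so it is a sum of closed forms $B_v$ supported in the cubes. By \eqref{eq:beta} and \eqref{eq:A0}, $\sum\|B_v\|^2\leq(1+C\ve)\|B\|^2$. Let $A^1_B$ be the sum of the least primitives of the $B_v$ supported in their cubes. The operator $A^1\colon B\mapsto A^1_B$ satisfies
\[
N(\lambda;A^1)\leq\s_1(\lambda),\qquad\|A^1\|\leq C\ell_1,\qquad\|A^1\|_*\leq CJ^{1/3}.
\]

Now let $B'\in\mathcal F$ have fluxes $z'$. Since $L$ is symmetric,
\[
L(B,B')=\int A^1_B\wedge B'+\int A^1_{B'}\wedge\beta(z)+\int\big(A_B^0\wedge B'+A^0_{B'}\wedge\beta(z)\big)+H(z,z').
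\]
The first term has counting function at most $\s_1$. By \eqref{eq:beta}, the second has norm at most $C\ell_1$ and quasi-norm at most $C\theta^{1/2}J^{1/3}$. The remaining terms have quasi-norm $o(1)$ by \eqref{eq:H} and \eqref{eq:A0}. Apply \eqref{eq:KyFan} with $\delta=\ve$ and note that $(\theta^{1/2}/\ve)^3\leq\ve$. For large $m$ we obtain both parts of \eqref{eq:upper}, with $N(\lambda;L|_{\mathcal F})$ in place of $N_1(\lambda;g_\eta)$, and we also have $\|L|_{\mathcal F}\|<K\ell_1$.

It remains to let $\eta\to0$. The squared norm of a $2$-form for $g_\eta$ is its squared norm on $U$ plus $\eta^{-1}$ times its round squared norm outside $U$. So the singular values of $L$ decrease as $\eta$ decreases. Since $L$ is compact, each of them tends to the corresponding singular value of $L|_{\mathcal F}$. This proves \eqref{eq:upper} for small $\eta$ on any given bounded range of $\lambda$. For the rest, fix $\eta_0$ with $\Vol(g_{\eta_0})<(1+\ve)J$. By monotonicity and Lemma~\ref{lem:smoothing}, there is a $\lambda_0$ such that
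\[
N_1(\lambda;g_\eta)\leq N_1(\lambda;g_{\eta_0})\leq(1+\ve)w_1J\lambda^3\qquad(\eta\leq\eta_0,\ \lambda\geq\lambda_0).
\]
As $\s_1(\lambda)\geq(1-\ve)w_1J\lambda^3$ for large $\lambda$, this completes the proof of \eqref{eq:upper} for $p=1$.

\subsection{The estimate on functions}
\label{subsec:functions}

Let $f\in H^1(S^3)$. Let $x_v$ be its mean over $Q_v$, let $y_{e,v}$ be its mean over the port of $e$ on $Q_v$, and put $\bar x=\kappa^{-1}\sum r_vx_v$. The trace and Poincar\'e inequalities on $Q_v$, with \eqref{eq:conductance}, give
\begin{equation}
\label{eq:ports}
\rho\sum_{e\text{ at }v}(y_{e,v}-x_v)^2\leq\frac{C\rho\, d_v}{r_v}\|df\|_{Q_v}^2\leq C\theta\|df\|^2_{Q_v}.
\end{equation}
The energy of $f$ on a wire $e$ from $Q_v$ to $Q_{v'}$ is at least $\rho(y_{e,v}-y_{e,v'})^2$. Summing over the wires and using \eqref{eq:conductance} and \eqref{eq:ports}, we get
\begin{equation}
\label{eq:graph}
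\theta\sum_vr_v(x_v-\bar x)^2=\sum_{\{v,v'\}}\frac{\theta r_vr_{v'}}{\kappa}(x_v-x_{v'})^2\leq C\|df\|^2.
\end{equation}

We apply \eqref{eq:primitive} with $R(df)=f-\bar x$. Given $\lambda$, call $Q_v$ \emph{large} if $\lambda r_v\geq1/K$ and \emph{small} otherwise. Split $R$ into four parts, by restricting $f-\bar x$ to the large cubes, the small cubes, the wires and the complement of $U$.

\emph{Large cubes.} Requiring $f-\bar x$ to be orthogonal on each large cube to the Neumann eigenfunctions with eigenvalue at most $\lambda'^2$ shows that the counting function of this part at $\lambda'$ is at most $\sum n_0(\lambda'r_v)$, summed over the large cubes.

\emph{Small cubes.} We have $\|f-\bar x\|_{Q_v}^2\leq Cr_v^2\big(\|df\|^2_{Q_v}+r_v(x_v-\bar x)^2\big)$. By \eqref{eq:graph}, this part has norm at most $C\theta^{-1/2}$ times the largest side of a small cube. This is less than $\ve/(4\lambda)$, because $K\geq\ve^{-4}$.

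\emph{Wires.} Choose an end $v$ of each wire $e$ and write $f-\bar x=(f-y_{e,v})+(y_{e,v}-\bar x)$ on $e$. The first summand gives a direct sum of $E$ operators, each with $k$th singular value at most $C\rho k^{-1/3}$. The second gives an operator of rank at most $E$. Its norm is at most $C\rho$, since $\rho\sum_e(y_{e,v}-\bar x)^2\leq C\|df\|^2$ by \eqref{eq:conductance}, \eqref{eq:ports} and \eqref{eq:graph}. So this part has quasi-norm at most $C\rho E^{1/3}=o(1)$.

\emph{The complement.} The energy for $g_\eta$ is at least $\eta$ times the energy for $g_1$, and the volume form outside $U$ is multiplied by $\eta^3$. So the quasi-norm of this part is at most $\eta$ times the quasi-norm of $R$ for $g_1$, which is finite.

For large $m$ and then small $\eta$, the first part of \eqref{eq:upper} now follows from \eqref{eq:KyFan}. Treating every cube as small gives $\|R\|<K\ell_1$, which is the second part. This proves Theorem~\ref{thrm:gradual} for $n=3$.

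\subsection{Suspension}

We complete the proof of Theorem~\ref{thrm:gradual} by induction on the dimension.

\begin{proposition}
Let $n\geq3$. If $S^n$ has a smooth $\ve$-gradual metric $g$, then $S^{n+1}$ has a rough $C\ve^{1/2n}$-gradual metric, where $C$ depends only on $n$.
\end{proposition}

\begin{proof}
We may assume that $\ve$ is small. Scale $g$ to have volume $\ve^{-1/2}$, so that $N_p(\lambda;g)=0$ for $\lambda\leq\Lambda:=\ve^{-1/2n}$. Consider the rough metric
\[
g'=dt^2+\sin^2t\ g,\qquad 0<t<\pi.
\]
By duality it suffices to treat $p\leq n/2$.

We separate variables in the usual way; compare \cite{Cheeger}. Points have zero capacity, so the differentials of forms vanishing near the poles are dense in $\E^{p+1}$. This space is then the orthogonal sum of subspaces of two types. The first type is spanned by the forms $d(a(t)\phi)$, for $\phi$ a coclosed eigenform of degree $p$ on $(S^n,g)$. The second is spanned by the forms $b(t)\,dt\wedge d\phi'$, for $\phi'$ a coexact eigenform of degree $p-1$. For $\phi$ and $\phi'$ coexact, the form $L$ pairs the subspaces of one type with those of the other type in the complementary degree.

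Let $\phi$ be a coexact $q$-form with eigenvalue $\xi^2$, and put $\alpha=n/2-q$. The form $a(t)\phi$ is orthogonal to the closed forms. With $u=a\sin^\alpha t$, its Rayleigh quotient is that of the operator
\[
-u''+\frac{\xi^2+\alpha(\alpha-1)}{\sin^2t}\,u-\alpha^2u
\]
on $(0,\pi)$. The eigenvalues of its Friedrichs extension are
\[
\Big(k+\tfrac12+\sqrt{\xi^2+(\alpha-\tfrac12)^2}\Big)^2-\alpha^2,\qquad k=0,1,2,\dots,
\]
and their square roots differ from $\xi+k$ by at most $C$. The coexact $p$-spectrum of $g'$ consists of these numbers for $q=p$ and for $q=n-p$. When $p=0$ the constant function $\phi=1$ contributes in addition the eigenvalues $k(k+n)$ for $k\geq1$.

Since $N_{n-p}(\lambda;g)=N_{p-1}(\lambda;g)$, with $N_{-1}=0$, we conclude that $N_p(\lambda;g')=0$ for $\lambda<1$, and that
\[
\Big|N_p(\lambda;g')-\int_0^\lambda\big(N_p(s;g)+N_{p-1}(s;g)\big)\,ds\Big|\leq\frac C\Lambda\Vol(g)\lambda^{n+1}+\lambda\qquad(\lambda\geq1).
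\]
We have $\Vol(g')=\Vol(g)\int_0^\pi\sin^nt\,dt$ and $\omega_{n+1}\int_0^\pi\sin^nt\,dt=2\pi\omega_n/(n+1)$. Together with Pascal's rule, this shows that the ratio $\nu'_p$ for $g'$ is within $C/\Lambda$ of a fixed convex combination of the averages
\[
(n+1)\int_0^1\nu_q(s\lambda)s^n\,ds,\qquad q=p,\ p-1.
\]
Conditions (2) and (3) of Definition~\ref{def:gradual} pass to such averages. Condition (1) holds because $N_p(\lambda;g')=0$ for $\lambda<1$ and $\Vol(g')$ is of order $\ve^{-1/2}$.
\end{proof}

\section{Adding eigenvalues by collapsing connected sums}
\label{sec:sums}

For each $p\leq(n-1)/2$, fix a finite list $\mathcal L_p$ of positive numbers, possibly empty. If $n\equiv1\pmod4$, assume that the entries of $\mathcal L_{(n-1)/2}$ have even multiplicities. The goal of this section is the following.

\begin{theorem}
\label{thrm:sums}
Let $h$ be a smooth metric on $S^n$ that is Euclidean near two points, and let $O$ be a closed orbifold of dimension $n\geq3$. There are smooth metrics on $O$ whose volumes tend to $\Vol(h)$ and whose coexact $p$-spectra, for each $p\leq(n-1)/2$, converge uniformly to the union of $(\mu_{p,k}(h))_k$ and $\mathcal L_p$, counted with multiplicity.
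\end{theorem}

We first build a small ball that carries the eigenvalues $\mathcal L_p$ and almost nothing else. We then attach this ball and a collapsing copy of $O$ to the sphere.

\subsection{Linked tubes}

Let $D\subset\R^n$ be the closed ball of radius $2$. A \emph{tube of degree $q$} is an embedded product $\Sigma\times D^q$, where $\Sigma$ is an $(n-q)$-sphere if $q<n$ and a point if $q=n$. We place the following disjoint tubes in the open unit ball, using a separate small ball for each item.

\begin{itemize}
\item For each entry of $\mathcal L_p$ with $p<(n-1)/2$, we take tubes of degrees $p+1$ and $n-p$ whose cores link once. For $p=0$ the cores are a hypersphere and a point inside it.
\item If $n=2p+1$ with $p$ even, we take two tubes of degree $p+1$ whose cores link once for each pair of equal entries of $\mathcal L_p$.
\item If $n=2p+1$ with $p$ odd, we take one tube of degree $p+1$ for each entry of $\mathcal L_p$, framed so that parallel copies of the core have nonzero linking number. Twisting the standard framing by the clutching map of $TS^{p+1}$ gives linking number $\pm2$.
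\end{itemize}

Choose a smooth metric $\gamma_1$ on $D$ that is Euclidean for $|x|\geq1$ and is a product $g_\Sigma+g_{D^q}$ on each tube. On each $D^q$ choose a smooth function $0\leq\chi\leq1$, compactly supported in the interior, that equals one exactly on a closed ball $D_0$ with nonempty interior. The \emph{Thom form} $\tau$ of the tube is the pullback of $\one_{D_0}dy$, where $dy$ is the volume form of $D^q$. It is closed.

For $S\geq1$, define a smooth metric $\gamma_S$ that equals $\gamma_1$ off the tubes and
\[
s^{-2}g_\Sigma+s^2g_{D^q},\qquad s=S^{\chi(y)},
\]
on them. Put $\epsilon=S^{-n}$. We equip $D$ with $\epsilon^2\gamma_S$, which has volume $O(\epsilon^nS^n)$.

Fix $p\leq(n-1)/2$. Let $R^D$ send a closed $(p+1)$-form supported in $D$ to its least primitive supported in $D$. The Hodge star of this primitive is closed on $D$. Hence $R^D$ is the operator associated with the form
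\[
L(B,C)=\int_DA\wedge C,\qquad dA=B,\quad\operatorname{supp}A\subset D,
\]
where $C$ ranges over the closed $L^2$ forms of degree $n-p$ on $D$. Let $F$ be the finite-rank operator obtained by projecting $B$ and $C$ orthogonally onto the spans of the Thom forms.

A Thom form of degree $q$ has squared norm $\epsilon^{n-2q}S^{-n}\|\tau\|^2_{\gamma_1}$. The two degrees add up to $n+1$ and $\epsilon S^n=1$, so the singular values of $F$ do not depend on $S$. Each item in the list above contributes its own block to $F$. The singular value of the block is the absolute value of the linking number times the product, over the two Thom forms being paired, of $(\Vol D_0/\Vol\Sigma)^{1/2}$. In the second item it occurs twice. By scaling the metrics $g_{D^q}$, we arrange that the nonzero singular values of $F$ are the numbers $a^{-1/2}$ with $a\in\mathcal L_p$.

\begin{lemma}
\label{lem:tubes}
As $S\to\infty$, we have $\|R^D-F\|_*\to0$.
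\end{lemma}

\begin{proof}
For a form $B$ of degree $q$, put $\tilde B=\epsilon^{(n-2q)/2}S^{-n/2}B$. Then $L(B,C)=L(\tilde B,\tilde C)$.

On a tube of degree $q'$, consider a component of a form with $i$ factors from $\Sigma$ and $l$ factors from $D^{q'}$. Passing from $\gamma_1$ to $\gamma_S$ multiplies its squared norm, including the volume form, by $s^{-n+2i+2(q'-l)}$. Call the component \emph{pure} if it is a multiple of $dy$, that is, if $i=0$ and $l=q'$. Then $\|B\|^2$ is the $\gamma_1$-integral of the squares of the components of $\tilde B$ with the following weights: $(S/s)^n\geq1$ for pure components, at least $S^2$ for the other components on the tubes, and $S^n$ off the tubes. If $\pi$ is the projection onto the pure components, it follows that
\begin{equation}
\label{eq:pure}
\|\tilde B\|_{\gamma_1}\leq\|B\|,\qquad\|\tilde B-\pi\tilde B\|_{\gamma_1}\leq S^{-1}\|B\|.
\end{equation}

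We first show that $\|R^D-F\|\to0$. Let $S\to\infty$ along a sequence, and let $B$ and $C$ be unit vectors, one of which is orthogonal to the Thom forms. Pass to weak limits $B_\infty$ and $C_\infty$ of $\tilde B$ and $\tilde C$ for $\gamma_1$. Since $L$ is compact, $L(B,C)\to L(B_\infty,C_\infty)$. The limits are pure and supported in the sets $\Sigma\times D_0$. They are closed and $\Sigma$ is connected, so on each tube they have the form $b(y)\,dy$. For the form that is orthogonal to the Thom forms, $\int b\,dy=0$ on each tube. That limit therefore has a primitive that is pulled back from the disks and supported in the tubes. The wedge product of this primitive with the other limit vanishes. Indeed, their supports can meet only in a tube of degree $p+1=n-p<n$, and there the product is an $n$-form pulled back from a disk of smaller dimension. So $L(B_\infty,C_\infty)=0$, which proves the convergence in norm.

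Next we bound the higher singular values. The regularized Bogovski\u\i\ operator $R_0$ of the ball \cite{CM} preserves supports in $D$ and satisfies $dR_0B=B$ for closed forms of degree between $1$ and $n-1$ supported in $D$. It has the form $\sum_j\iota_{\partial_j}K_j$, where the $K_j$ are scalar pseudodifferential operators of order $-1$ acting on coefficients. We have $L(B,C)=\int R_0\tilde B\wedge\tilde C$. Write $\pi=\tilde\pi\pi$, where $\tilde\pi$ is the projection onto $dy$ multiplied by a smooth cutoff on slightly larger disjoint tubes. The form $\int R_0\tilde\pi(\cdot)\wedge\tilde\pi(\cdot)$ has order $-2$. Indeed, commutators of $K_j$ with smooth coefficients have order $-2$, different tubes are disjoint, and on a single tube of degree less than $n$ we have $(\iota_{\partial_j}dy)\wedge dy=0$. With \eqref{eq:pure}, this gives
\[
s_k(R^D)\leq C_1\big(k^{-2/n}+S^{-1}k^{-1/n}\big)
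\]
for a constant $C_1$ independent of $S$ and $k$. Since $F$ has fixed rank and $\|R^D-F\|\to0$, the lemma follows.
\end{proof}

\subsection{Connected sums}

\begin{proof}[Proof of Theorem~\ref{thrm:sums}]
Let $P_1=D$, with the metric $\epsilon^2\gamma_S$. Let $P_2$ be $O$ with a nonsingular ball removed. Give it $\epsilon^2$ times a fixed smooth metric for which a collar of the boundary is the Euclidean annulus $1\leq|x|\leq2$, the boundary being $|x|=2$. Let $o_1,o_2$ be the two points near which $h$ is Euclidean. Replace the ball of radius $2\epsilon$ about $o_i$ by $P_i$. This gives a smooth metric $g_S$ on $O$, and $\Vol(g_S)\to\Vol(h)$.

Let $\mathcal A_i$ be the annulus $\epsilon\leq|x|\leq2\epsilon$ about $o_i$, which belongs to both $(S^n,h)$ and $P_i$. Let $Y$ be the complement of the two balls of radius $2\epsilon$ in $S^n$. Fix $p\leq(n-1)/2$, so that $p\leq n-2$. Let $N^*$ be the counting function of the claimed limit. In this proof $C$ depends only on $n$.

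\emph{Upper bound for $N_p$.} We construct a choice of primitives on $O$. Let $B\in\E^{p+1}$. On $\mathcal A_i$, the least primitive $A_i$ of $B$ satisfies $\|A_i\|\leq C\epsilon\|B\|_{\mathcal A_i}$. Let $\zeta$ be a radial cutoff equal to $1$ for $|x|\leq4\epsilon/3$ and to $0$ for $|x|\geq5\epsilon/3$, with $|d\zeta|\leq C/\epsilon$. Define $B_i$ to be $B$ on $P_i\smallsetminus\mathcal A_i$ and $d(\zeta A_i)$ on $\mathcal A_i$. A global primitive of $B$ differs from $A_i$ on $\mathcal A_i$ by an exact form, or by a constant if $p=0$. So it can be modified to agree with $A_i$ there, and cutting it off shows that $B_i$ has a primitive supported in $P_i$. Let $R_iB$ be the least such primitive.

We have $\|B_i\|\leq C\|B\|$, and $B_1=B$ on the tubes. By Lemma~\ref{lem:tubes}, $\|R_1-F\|_*\to0$. On the fixed orbifold underlying $P_2$, the least primitive with zero boundary trace is a bounded map into $H^1$ by Gaffney's inequality \cite{FPS}, so its quasi-norm is finite. By scaling, $\|R_2\|_*=O(\epsilon)$.

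The remainder $B_0=B-B_1-B_2$ can be regarded as a closed, hence exact, form on $S^n$. It vanishes within distance $4\epsilon/3$ of $o_i$, equals $B$ on $Y$, and has norm at most $C\|B\|$ on the annuli. Its primitive $R_hB_0$ is closed on the ball of radius $4\epsilon/3$ about $o_i$. If $p\geq1$, it equals $d\psi_i$ there, where $\psi_i$ is the least primitive and $\|\psi_i\|\leq C\epsilon\|d\psi_i\|$. Subtracting the differential of a cutoff of $\psi_i$, we make it vanish on the ball of radius $\epsilon$, and we extend it by zero over the rest of $P_i$. If $p=0$, it is a constant $c_i$ on that ball, and we extend it by this constant. In this case the Sobolev inequality on $(S^n,h)$ gives $|c_i|=O(\epsilon^{1-n/2})\|B\|$. So the extension adds an operator of rank at most two and norm $O(\epsilon S^{n/2})$, which tends to zero. In both cases we call the resulting primitive of $B_0$ on $O$ by the name $R_3B$.

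Apart from the term just mentioned, $R_3-\one_YR_h\one_Y$ is a sum of products of uniformly bounded operators with $\one_{S^n\smallsetminus Y}R_h$ or $R_h\one_{S^n\smallsetminus Y}$. By \eqref{eq:smallball}, the choice of primitives $R=R_1+R_2+R_3$ therefore satisfies
\[
\|R-(\one_YR_h\one_Y+F)\|_*\to0.
\]
The two operators in parentheses have orthogonal domains and ranges, supported in $Y$ and in the tubes respectively. So their sum has counting function at most $N^*$. For any $\delta>0$, \eqref{eq:primitive} and \eqref{eq:KyFan} now give
\[
N_p(\lambda;g_S)\leq N^*\big((1+\delta)\lambda\big)+\delta\lambda^n\qquad\text{for all $\lambda$, once $S$ is large.}
\]
This is the upper tail estimate. Since counting functions are integers and $\delta$ is arbitrary, it also shows that the lower limit of each $\mu_{p,k}(g_S)$ is at least the claimed value.

\emph{Lower bound for $N_p$.} Let $\Omega$ be the complement of two small fixed closed balls about $o_1$ and $o_2$. For large $S$ it is an open subset of $(O,g_S)$, so Lemma~\ref{lem:interior} gives the lower tail estimate. Since points have zero capacity, each singular value of $L$ on $\Omega$ tends to the corresponding one on $(S^n,h)$ as the balls shrink.

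The Thom forms provide further test forms. They are orthogonal to the forms coming from $\Omega$, have zero linking with them, and contribute the singular values of $F$. They are exact on $O$, except for those of degree $n$. A Thom form of degree $n$ and unit norm has integral $O((\epsilon S)^{n/2})$, which tends to zero. We make it exact by subtracting that multiple of a fixed $n$-form of integral one supported in $\Omega$. This has no effect in the limit, because $\|L\|$ stays bounded by the upper bound above. Hence the upper limit of each $\mu_{p,k}(g_S)$ is at most the claimed value.

We have shown convergence for each $k$ and both tail estimates, so the convergence is uniform.
\end{proof}

\section{Approximating the entire spectrum}
\label{sec:main}

We now combine Theorems~\ref{thrm:gradual} and \ref{thrm:sums}, and then apply the result to orbifolds with singular points.

\subsection{The main theorem}

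\begin{definition}
Let $V>0$. A family of nondecreasing positive sequences $(a_{p,k})_{k\geq1}$, for $0\leq p\leq(n-1)/2$, is \emph{admissible with volume $V$} if
\[
\#\{k\mid a_{p,k}\leq\lambda^2\}\sim w_pV\lambda^n\qquad\text{as }\lambda\to\infty
\]
for every $p$, and if, when $n\equiv1\pmod4$, we have $a_{p,2k-1}=a_{p,2k}$ for $p=(n-1)/2$ and all $k$.
\end{definition}

\begin{theorem}
\label{thrm:main}
Let $O$ be a closed connected oriented orbifold of dimension $n\geq3$, and let $(a_{p,k})$ be admissible with volume $V$. For every $\ve>0$ there is a smooth metric $g$ on $O$ with $\Vol(g)=V$ and
\[
(1-\ve)\,a_{p,k}<\mu_{p,k}(g)<(1+\ve)\,a_{p,k}\qquad\text{for all }p\leq\tfrac{n-1}2\text{ and all }k\geq1.
\]
Conversely, any family of positive sequences that is a uniform limit of the families $(\mu_{p,k})$ of smooth metrics on $O$ is admissible with some volume.
\end{theorem}

\begin{proof}
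For the converse, uniform convergence forces the volumes to converge to a positive limit, and it preserves both conditions in the definition.

For the direct statement, let $\delta>0$ be small. Let $A_p(\lambda)=\#\{k\mid a_{p,k}\leq\lambda^2\}$ and $W_p(\lambda)=w_pV\lambda^n$. Choose $\Lambda$ so large that, for every $p$,
\begin{equation}
\label{eq:target}
|A_p(\lambda')-W_p(\lambda')|\leq\delta W_p(\lambda)\qquad\text{whenever }\lambda\geq\Lambda\text{ and }\lambda'\leq\lambda.
\end{equation}
By Theorem~\ref{thrm:gradual}, there is a $\delta$-gradual smooth metric $h$ on $S^n$ of volume $V$ with $N_p(2\Lambda;h)=0$ for all $p$. We may assume that $h$ is Euclidean near two points. This can be arranged by a $C^0$-small change of a sufficiently gradual metric, and such a change moves all eigenvalues by a uniformly small factor \cite{Dodziuk}.

Fix $p$ and drop it from the notation, writing $N(\lambda)=N_p(\lambda;h)=\nu(\lambda)W(\lambda)$. Choose $\lambda_1\geq2\Lambda$ such that $\nu\geq1-\delta$ beyond $\lambda_1$. Define
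\[
I(\lambda)=\max_{0<\lambda'\leq\min(\lambda,\lambda_1)}\big(A(\lambda')-N(\lambda')\big).
\]
This is a bounded, nondecreasing, right-continuous, integer-valued function that vanishes near zero. So it is the counting function of a finite list $\mathcal L_p$. In degree $(n-1)/2$ with $n\equiv1\pmod4$, both $A$ and $N$ take even values, and hence so does $I$. The lists therefore satisfy the hypothesis of Section~\ref{sec:sums}.

Put $N^*=N+I$. On $(0,2\Lambda]$ we have $N^*=A$. Let $\lambda\geq\Lambda$. If $\lambda\leq\lambda_1$ then $N^*(\lambda)\geq A(\lambda)$, and otherwise $N^*(\lambda)\geq N(\lambda)$. In both cases $N^*(\lambda)\geq(1-\delta)W(\lambda)$.

For an upper bound, let $\lambda'\leq\lambda$ attain the maximum that defines $I(\lambda)$. If $\lambda'\leq\delta\lambda$, then \eqref{eq:target} and condition (2) of Definition~\ref{def:gradual} give
\[
N^*(\lambda)\leq N(\lambda)+A(\lambda')\leq(1+3\delta)W(\lambda).
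\]
If $\lambda'>\delta\lambda$, then condition (3) gives $\nu(\lambda')\geq\nu(\lambda)-\delta$, and so
\begin{align*}
N^*(\lambda)&\leq\nu(\lambda)W(\lambda)-\nu(\lambda')W(\lambda')+W(\lambda')+\delta W(\lambda)\\
&\leq\nu(\lambda)\big(W(\lambda)-W(\lambda')\big)+W(\lambda')+2\delta W(\lambda)\leq(1+3\delta)W(\lambda).
\end{align*}
Comparing with \eqref{eq:target}, we find an absolute constant $C$ such that
\[
A\big((1-C\delta)\lambda\big)\leq N^*(\lambda)\leq A\big((1+C\delta)\lambda\big)\qquad\text{for all }\lambda>0.
\]
Thus the $k$th element of the union of $(\mu_{p,k}(h))_k$ and $\mathcal L_p$ differs from $a_{p,k}$ by a factor $1+O(\delta)$, uniformly in $p$ and $k$. By Theorem~\ref{thrm:sums}, the same is true of the eigenvalues of a smooth metric on $O$ with volume arbitrarily close to $V$. Rescale this metric to have volume exactly $V$, and take $\delta$ small in terms of $\ve$.
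\end{proof}

\subsection{Manifolds and singular orbifolds}

Let $\lambda_{p,1}\leq\lambda_{p,2}\leq\cdots$ denote the nonzero eigenvalues of the Hodge Laplacian on all $p$-forms.

\begin{corollary}
\label{cor:orbifold}
Let $O_1$ and $O_2$ be closed connected oriented orbifolds of the same dimension $n\geq3$, and let $g_1$ be a Riemannian metric on $O_1$. For every $\ve>0$ there is a smooth metric $g_2$ on $O_2$ with the same volume as $g_1$ such that
\[
\Big|\frac{\lambda_{p,k}(O_2,g_2)}{\lambda_{p,k}(O_1,g_1)}-1\Big|<\ve\qquad\text{for all }0\leq p\leq n\text{ and all }k\geq1.
\]
In particular, the nonzero Hodge spectrum of any such orbifold is a uniform limit of spectra of smooth metrics on the $n$-sphere. Likewise, that of any such manifold is a uniform limit of spectra of metrics on any prescribed singular orbifold.
\end{corollary}

\begin{proof}
The family $\mu_{p,k}(g_1)$ is admissible, so Theorem~\ref{thrm:main} applies to it. By duality the estimate holds for coexact forms of every degree. The sequence $(\lambda_{p,k})_k$ is the ordered union of $(\mu_{p,k})_k$ and $(\mu_{p-1,k})_k$, and taking ordered unions preserves the estimate.
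\end{proof}

It follows that no condition on the nonzero spectrum that is open under uniform convergence, and is satisfied by some metric, can certify either the presence or the absence of singular points. This applies in particular to any criterion that would detect singularities from the eigenvalues while tolerating a fixed relative error in them.

\begin{remark}
None of the three limitations in Corollary~\ref{cor:orbifold} can be removed. The multiplicities of zero are Betti numbers, so they do not depend on the metric. In dimension two, $\lambda_{0,1}$ times the area is bounded in terms of the genus \cite{YY}, so the sphere cannot imitate all other surfaces. Finally, if $O_1$ has a singular stratum of codimension two and $O_2$ is a manifold, then the heat invariants of \cite{GGK1} show that the spectra on functions and on $1$-forms cannot both agree exactly. In that case the spectrum of $O_1$ is a uniform limit of spectra of $O_2$ without being one of them.
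\end{remark}

\end{document}
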